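\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OL}{\mathrm{OL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dfn}[1]{{\bf #1}}

\title[Locating Julia points]{Locating Julia points: Level sets of Pick functions, embedded eigenvalues and operator Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
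Let $f$ be an analytic map from a product of upper half planes to the upper half plane. A Julia point of $f$ is a real point at which the Julia quotient stays bounded. In one variable, the Julia points with a given boundary value form an arbitrary countable set. We prove that in two variables the sets which occur are exactly the countable unions of horizontal lines, vertical lines and compact graphs of decreasing, bi-Lipschitz, operator Lipschitz functions. We obtain the corresponding description for the Loewner class in any number of variables. We also prove that the point spectra of self-adjoint families $A+t_1B_1+\dots+t_nB_n$ with bounded $B_j$ are exactly the countable unions of compact graphs with uniformly bounded operator Lipschitz seminorms. This is what replaces Rellich's theorem for embedded eigenvalues. Applications include a description of the sets of finite length charged by planar Nevanlinna measures, and two sharp integral tests which hold for the whole Pick class in every dimension.
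\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Pi$ be the upper half plane and let $\one=(1,\dots,1)\in\R^d$. A \dfn{Pick function} is an analytic map $f:\Pi^d\to\cc\Pi$. Its \dfn{Julia quotient} is
\[
J_f(z)=\frac{\im f(z)}{\min_j\im z_j}.
\]
We call $x\in\R^d$ a \dfn{Julia point} of $f$ if $J_f(x+iy\one)$ is bounded as $y\downarrow0$. In that case $f(x+iy\one)$ has a real limit $f(x)$. For $f\not\equiv0$, the \dfn{Julia level set} of $f$ is
\[
Z(f)=\{x\in\R^d : x\text{ is a Julia point of $f$ and } f(x)=0\}.
\]
Any other boundary value is reduced to $0$ by subtracting a constant.

When $d=1$, the set $Z(f)$ consists of the atoms of the measure representing $-1/f$. So the Julia level sets are exactly the countable sets. This fact links Julia-Carath\'eodory theory to the eigenvalues of rank one perturbations. Pascoe, Sargent and Tully-Doyle \cite{pst} refined the one variable theory at a single point by means of integral tests on the representing measure. They proposed two further directions: the perturbation theory of self-adjoint operators, and several variables, where they note that the relation between the representing measure and the geometry of the function remains to be understood. We determine which sets take the place of the countable sets in these two settings.

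A Pick function is in the \dfn{Loewner class} if there are maps $u_j$ from $\Pi^d$ to a separable Hilbert space such that
\begin{equation}\label{model}
f(z)-\cc{f(w)}=\sum_{j=1}^d(z_j-\cc{w_j})\ip{u_j(z)}{u_j(w)},\qquad z,w\in\Pi^d.
\end{equation}
By Agler's theorem \cite{agler}, every Pick function of two variables is in the Loewner class. See \cite{amyloewner,aty} for the half plane formulation.

A \dfn{Schur multiplier} on a set $E$ is a kernel $D(s,t)=\ip{a(s)}{b(t)}$, where $a$ and $b$ are bounded maps from $E$ to a Hilbert space. Its norm $\|D\|$ is the infimum of $\sup\|a\|\cdot\sup\|b\|$ over such factorizations. A real function $g$ on $E\subseteq\R^n$ is \dfn{operator Lipschitz} if there are Schur multipliers $D_1,\dots,D_n$ with
\begin{equation}\label{oldef}
g(s)-g(t)=\sum_{j=1}^n(s_j-t_j)D_j(s,t),\qquad s,t\in E.
\end{equation}
We write $\|g\|_{\OL(E)}$ for the infimum of $\max_j\|D_j\|$. This is the usual notion, defined by a Lipschitz estimate for functions of commuting Hermitian matrices (Lemma \ref{usual}). For example, $|t|$ is not operator Lipschitz on $[-1,1]$, while $t^2\sin(1/t)$ is \cite{ap}.

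A \dfn{sheet} in $\R^d$ is a set which, after a permutation of the coordinates, has the form
\[
\{x : s=(x_1,\dots,x_n)\in K,\ \ x_{n+1}=-c\cdot s-h(s)\}.
\]
Here $0\le n<d$, the set $K\subset\R^n$ is compact, and $\|h\|_{\OL(K)}<\min_jc_j$. The remaining coordinates are unrestricted. For $n=0$, a sheet is a hyperplane orthogonal to a coordinate axis.

A \dfn{pencil} is a family $A(t)=A+t_1B_1+\dots+t_nB_n$, $t\in\R^n$, of self-adjoint operators on a separable Hilbert space, where the $B_j$ are bounded. Its \dfn{point spectrum} is the set of $(t,\la)\in\R^n\times\R$ such that $\la$ is an eigenvalue of $A(t)$.

\begin{theorem}\label{mainthm}\leavevmode
\begin{enumerate}
\item For $E\subseteq\R^d$, the following are equivalent:
\begin{enumerate}
\item $E=Z(f)$ for some $f\not\equiv0$ in the Loewner class;
\item $E=\{x:\ker(A-\sum_jx_jP_j)\neq0\}$, for a self-adjoint $A$ and positive $P_j$ with $\sum_jP_j=I$ on a nonzero separable Hilbert space;
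\item $E$ is a countable union of sheets.
\end{enumerate}
\item A subset of $\R^2$ is the Julia level set of a Pick function if and only if it is a countable union of horizontal lines, vertical lines, and graphs of decreasing, bi-Lipschitz, operator Lipschitz functions on compact subsets of $\R$.
\item A subset of $\R^n\times\R$ is the point spectrum of a pencil if and only if it is a countable union of graphs of functions $g_k$ on compact sets $K_k\subset\R^n$ with $\sup_k\|g_k\|_{\OL(K_k)}<\infty$.
\end{enumerate}
\end{theorem}

Theorem \ref{mainthm} describes the sets themselves, with no exceptional points. It assumes no rationality or smoothness of $f$, and no compactness of the $B_j$.

Our second theorem concerns arbitrary Pick functions. The \dfn{Nevanlinna measure} $\mu_F$ of a Pick function $F$ is the weak limit of $\pi^{-1}\im F(x+iy\one)\dd x$ as $y\downarrow0$. Let $\mathcal B$ be the class of compactly supported real Lipschitz functions on $\R$ with finite $B^1_{1,1}$ Besov seminorm
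\[
[g]=\iint_{\R^2}\frac{|g(s+\tau)-2g(s)+g(s-\tau)|}{\tau^2}\dd s\dd\tau.
\]
Let $\omega\not\equiv0$ be a concave modulus of continuity. An \dfn{$\omega$-surface} is a graph $x_d=-g(x_1,\dots,x_{d-1})$, where $g\in C^1(\R^{d-1})$ has positive partial derivatives and $|\nabla g(s)-\nabla g(t)|\le C\omega(|s-t|)$.

\begin{theorem}\label{measurethm}\leavevmode
\begin{enumerate}
\item Let $S\subset\R^2$ be a Borel set of $\sigma$-finite length. Some Nevanlinna measure gives $S$ positive mass if and only if $S$ meets one of the following in positive length: a horizontal line, a vertical line, or a set $\{(s,-g(s)):g'(s)>0\}$ with $g\in\mathcal B$.
\item Let $d\ge2$. If
\begin{equation}\label{dini}
\int_0^{1/2}\frac{\omega(t)}{t}\dd t<\infty,
\end{equation}
then every $\omega$-surface in $\R^d$ is a Julia level set. Otherwise, some $\omega$-surface is not contained in the Julia level set of any Pick function.
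\item Let $d\ge2$. If
\begin{equation}\label{halfdini}
\int_0^{1/2}\frac{\omega(t)}{t\sqrt{\log(1/t)}}\dd t<\infty,
\end{equation}
then surface measure on each $\omega$-surface in $\R^d$ is absolutely continuous with respect to some Nevanlinna measure. Otherwise, some $\omega$-surface is null for every Nevanlinna measure.
\end{enumerate}
\end{theorem}

For instance, if $\omega(t)=(\log(1/t))^{-\alpha}$ near $0$, then the two thresholds are $\alpha>1$ and $\alpha>1/2$.

We prove Theorem \ref{mainthm} in Section \ref{core}. Part (1) of Theorem \ref{measurethm} is the subject of Section \ref{mass}, and Parts (2) and (3) are treated in Section \ref{tests}. For $d\ge3$ we do not obtain an exact description of $Z(f)$ outside the Loewner class; see Section \ref{commentary}.

\section{Motivation and application}

\subsection{Julia points in several variables}
Under the Cayley transform, Julia points become the B-points, or carapoints, of Schur functions on the polydisk. The behavior of a function at one such point was studied by Abate \cite{abate}, and through Hilbert space models by Agler, McCarthy and Young \cite{amycara}. The boundary form of \eqref{model}, from which we start, comes from \cite{amycara,amyloewner}. The passage from pencils to Pick functions through resolvents is that of Agler, Tully-Doyle and Young \cite{aty}.

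Level sets have been described for special classes of functions. For rational inner functions on the bidisk, they consist of analytic curves which carry the Clark measures \cite{bcs,abbcs}. Jacobsson \cite{jac} treats certain functions built from inner functions of one variable. Part (2) of Theorem \ref{mainthm} says which curves appear for a general Schur function on the bidisk.

\subsection{Perturbation theory}
By Rellich's theorem, the isolated eigenvalues of finite multiplicity of $A+tB$ move along analytic curves \cite{kato}. Embedded eigenvalues have been studied under additional hypotheses. Howland \cite{howland} assumes meromorphic continuation of a sandwiched resolvent, and finds that an eigenvalue which persists is analytic. Agmon, Herbst and Maad Sasane \cite{ahm} give conditions under which the perturbations that preserve an embedded eigenvalue form a smooth manifold. Liaw, Saksman and Treil \cite{lst} study the parameters for which the spectral measure of $A(t)$ fails to be singular to a given singular measure. Under positivity and cyclicity hypotheses, they show that this set is null, and that for trace class $B_j$ it has dimension at most $n-1$. For eigenvalues, Theorem \ref{mainthm} identifies the sets exactly. In particular, it has the following consequence.

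\begin{corollary}
Let $I$ be a compact interval and let $\la:I\to\R$ be continuous.
\begin{enumerate}
\item If $\la(t)$ is an eigenvalue of a pencil $A+tB$ for every $t\in I$, then $\la$ is locally operator Lipschitz on a dense open subset of $I$.
\item If $\la$ is operator Lipschitz, then there is a pencil $A+tB$ whose only eigenvalue is $\la(t)$ for $t\in I$, and which has no eigenvalues for $t\notin I$.
\item There is a $\la\in C^1(I)$ such that, for every pencil, $\la(t)$ is an eigenvalue of $A+tB$ only for a null set of $t$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Part (3) of Theorem \ref{mainthm}. For (1), combine it with Baire's theorem. For (3), combine it with Lemma \ref{badae}.
\end{proof}

Thus a persistent eigenvalue of a linear family can be smooth and nowhere analytic, and it can have a discontinuous derivative.

\subsection{The geometry of Nevanlinna measures}
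Every Borel subset of $\R$ carries a nonzero Nevanlinna measure, provided it is nonempty. In several variables there are strong restrictions. Luger and Nedic \cite{ln} and Bergqvist \cite{berg} give necessary conditions on supports, and Nedic and Saksman \cite{ns} study the structure of the measures further. Theorem \ref{measurethm} concerns the sets that can receive mass. It shows that the direction of the normal does not settle this question, since a $C^1$ hypersurface with positive normals can be null for all Nevanlinna measures.

\section{Elementary properties of Julia points and operator Lipschitz functions}

For a Pick function $F$ and $x\in\R^d$, put
\[
m_F(x)=\inf_{y>0}\,y\im F(x+iy\one),\qquad P(F)=\{x:m_F(x)>0\}.
\]
Apply the one variable Nevanlinna representation to $\zeta\mapsto F(x+\zeta\one)$. It shows that $y\im F(x+iy\one)$ increases with $y$, that $m_F(x)$ is the mass at $0$ of the representing measure, and that $-iyF(x+iy\one)\to m_F(x)$ as $y\downarrow0$. As an infimum of continuous functions, $m_F$ is upper semicontinuous.

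\begin{lemma}\label{poles}
Let $f\not\equiv0$ be a Pick function and let $F=-1/f$. Then $Z(f)=P(F)$. If one of $f$ and $F$ is in the Loewner class, so is the other.
\end{lemma}
\begin{proof}
If $m_F(x)>0$, then $f(x+iy\one)/(iy)\to1/m_F(x)$, so $x\in Z(f)$. If $x\in Z(f)$, then $f(x+iy\one)/(iy)$ is bounded as $y\downarrow 0$ by the classical Julia-Carath\'eodory theorem, so $m_F(x)>0$. For the last claim, divide \eqref{model} by $f(z)\cc{f(w)}$.
\end{proof}

The Schur multipliers on $E$ form a unital Banach algebra under the pointwise product. The norm of a kernel is the supremum of the norms of its restrictions to finite sets. On a finite set, it equals the norm, and also the completely bounded norm, of entrywise multiplication on matrices. See \cite{pisier,ap} for these facts. We write $\Theta\succeq0$ for a positive semidefinite kernel, and we recall that products of such kernels are positive semidefinite.

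\begin{lemma}\label{closure}
Let $\|g\|_{\OL(E)}<M$. Then $g$ extends continuously to $\cc E$. Moreover, there are maps $p_j,q_j$ from $\cc E$ to a separable Hilbert space, with $\|p_j\|^2+\|q_j\|^2\le M$, such that \eqref{oldef} holds on $\cc E$ with
\[
D_j(s,t)=\ip{p_j(s)}{p_j(t)}-\ip{q_j(s)}{q_j(t)}.
\]
In particular, $\|g\|_{\OL(\cc E)}=\|g\|_{\OL(E)}$.
\end{lemma}
\begin{proof}
The function $g$ is Lipschitz, so it extends. Take \eqref{oldef} with $D_j=\ip{a_j(s)}{b_j(t)}$ and $\|a_j\|^2,\|b_j\|^2\le M$. Restrict $a_j,b_j$ to a countable dense subset of $E$. Redefine them at each other point of $\cc E$ as weak limits along a sequence from that subset. They now lie in a separable space, and \eqref{oldef} holds on $\cc E$ by taking limits first in $s$ and then in $t$. Since $g$ is real, we may replace $D_j(s,t)$ by its average with $\cc{D_j(t,s)}$. This average has the stated form, with $p_j=(a_j+b_j)/2$ and $q_j=(a_j-b_j)/2$.
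\end{proof}

The next lemma justifies our terminology and is not used later. It is well known for $n=1$ \cite{ap}, and the argument is standard.

\begin{lemma}\label{usual}
A function $g$ is operator Lipschitz on $E$ if and only if
\[
\|g(X)-g(Y)\|\le C\max_j\|X_j-Y_j\|
\]
whenever $X$ and $Y$ are $n$-tuples of commuting Hermitian matrices with joint spectra in $E$.
\end{lemma}
\begin{proof}
Index rows by a joint eigenbasis of $X$ and columns by one of $Y$. Then \eqref{oldef} writes $g(X)-g(Y)$ as the sum of the entrywise products of $D_j$ with $X_j-Y_j$. This gives the estimate.

Conversely, taking $Y=e^{i\eps R}Xe^{-i\eps R}$ with $\eps\to0$ gives $\|[g(X),R]\|\le C\max_j\|[X_j,R]\|$ for Hermitian $R$. The same follows for all $R$ by passing to $2\times2$ block matrices. Let $X$ be diagonal, with spectrum a finite subset of $E$. Since we may repeat $X$ with any multiplicity, the map $([X_j,R])_j\mapsto[g(X),R]$ has completely bounded norm at most $C$. Extend it to all $n$-tuples of matrices by Wittstock's theorem, and average over left and right multiplication by diagonal unitaries. The result is a sum of entrywise multipliers $D_j$ of norm at most $C$ which satisfy \eqref{oldef} on the finite set. A compactness argument gives \eqref{oldef} on $E$.
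\end{proof}

\section{The splitting lemma, the realization lemma and the level set theorem}\label{core}

Both Julia points and eigenvectors lead to an identity which expresses a divided difference as a quotient of two Gram kernels. On small enough pieces, the denominator is invertible as a Schur multiplier. This is the content of the first lemma.

\begin{lemma}[The splitting lemma]\label{splitting}
Let $E\subseteq\R^n\times\R$. Let $a_j,b_j$, $0\le j\le n$, be maps from $E$ to a separable Hilbert space, and put $D_j(x,x')=\ip{a_j(x)}{b_j(x')}$. Suppose that
\begin{equation}\label{gram}
(\la-\la')D_0(x,x')=\sum_{j=1}^n(s_j-s_j')D_j(x,x')
\end{equation}
for all $x=(s,\la)$ and $x'=(s',\la')$ in $E$. Suppose that $D_0(x,x)\ne0$ and that $c_j(x)=D_j(x,x)/D_0(x,x)$ is real. Let $\eps:E\to(0,\infty)$ be any function. Then $E$ is covered by countably many graphs of functions $c(\xi)\cdot s+h(s)$ on closed sets $K\subseteq\R^n$, where $\xi\in E$ and $\|h\|_{\OL(K)}<\eps(\xi)$.
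\end{lemma}
\begin{proof}
Fix $\xi\in E$. Let $E_\xi$ be the set of $x\in E$ at which all $a_j(x)$ and $b_j(x)$ are within $\delta$ of their values at $\xi$. Since
\[
D_j(x,x')-D_j(\xi,\xi)=\ip{a_j(x)-a_j(\xi)}{b_j(x')}+\ip{a_j(\xi)}{b_j(x')-b_j(\xi)},
\]
the left side has multiplier norm $O(\delta)$ on $E_\xi$. So for small $\delta=\delta(\xi)$, the kernel $D_0$ is invertible in the algebra of Schur multipliers on $E_\xi$, and $\|D_j/D_0-c_j(\xi)\|<\eps(\xi)$. Divide \eqref{gram} by $D_0$. We find that $s$ determines $\la$ on $E_\xi$, and that $h=\la-c(\xi)\cdot s$ has operator Lipschitz seminorm less than $\eps(\xi)$. Lemma \ref{closure} extends $h$ to a closed set.

The sets $E_\xi$ are the preimages, under $(a_j,b_j)_j$, of open sets which cover the range of this map. The range is a separable metric space, so countably many of them suffice.
\end{proof}

For the converse, we must write an arbitrary operator Lipschitz divided difference as such a quotient. We use a denominator of Drury-Arveson type. We then remove all unwanted eigenvalues by coupling to a continuum, as in the Friedrichs model.

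\begin{lemma}[The realization lemma]\label{realization}
Let $K\subset\R^n$ be compact and nonempty, and let $\|g\|_{\OL(K)}<M$. There is a pencil with $\|B_j\|\le M$ whose point spectrum is exactly the graph of $g$.
\end{lemma}
\begin{proof}
\emph{The Hilbert space.} Choose $\|g\|_{\OL(K)}<M_1<M_0<M$, and take $p_j,q_j,D_j$ from Lemma \ref{closure} with the bound $M_1$. Put $w_j=p_j\oplus q_j$ and $N_j(s,r)=\ip{w_j(s)}{w_j(r)}$. Then $|N_j|\le M_1$ and $N_j\pm D_j\succeq0$. Let $k$ be the reproducing kernel of the Sobolev space $W^{n,2}(\R^n)$, and define
\[
\Theta=k\prod_{j=1}^n\frac1{M_0-N_j}\qquad\text{on }K\times K.
\]
Expanding in geometric series shows that $\Theta(s,r)=\ip{u(s)}{u(r)}$ for nonzero vectors $u(s)$ in a separable Hilbert space. Let $H_0$ be their closed span. Removing one factor from the product shows that $(M_0-N_j)\Theta\succeq0$. Hence
\begin{equation}\label{dominate}
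\pm D_j\Theta\preceq N_j\Theta\preceq M_0\Theta.
\end{equation}
So there are self-adjoint operators $C_j$ on $H_0$ with $\|C_j\|\le M_0$ and
\[
\ip{C_ju(s)}{u(r)}=D_j(s,r)\Theta(s,r).
\]

\emph{The operators.} Call a function $\ph$ on $K$ admissible if $u(s)\mapsto\ph(s)u(s)$ extends to a bounded operator $T_\ph$ on $H_0$. This means that $\ph(s)\cc{\ph(r)}\Theta(s,r)\preceq C\Theta(s,r)$ for some $C$. The admissible functions form an algebra, on which $\ph\mapsto T_\ph$ is a homomorphism.

Functions smooth near $K$ are admissible, because $C_c^\infty(\R^n)$ consists of multipliers of $W^{n,2}$. For fixed $t\in K$, the function $\ph=D_j(\cdot,t)$ is also admissible. Indeed, it has the form $\ip{w_j(\cdot)}{v}$, so $\ph(s)\cc{\ph(r)}\preceq\|v\|^2N_j(s,r)$, and \eqref{dominate} applies. Let $S_j$ be the operator belonging to the $j$th coordinate function. By \eqref{oldef}, $g$ is admissible and
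\begin{equation}\label{divide}
T_g-g(t)=\sum_jT_{D_j(\cdot,t)}(S_j-t_j),\qquad t\in K.
\end{equation}
Put $A_0=T_g-\sum_jC_jS_j$. Then
\[
\ip{A_0u(s)}{u(r)}=\Big(g(s)-\sum_js_jD_j(s,r)\Big)\Theta(s,r).
\]
By \eqref{oldef}, the bracket equals $g(r)-\sum_jr_jD_j(s,r)$. Since $D_j$ and $\Theta$ are Hermitian kernels, $A_0$ is self-adjoint. For $t\in\R^n$, put
\[
A_0(t)=A_0+\sum_jt_jC_j=T_g-\sum_jC_j(S_j-t_j),\qquad \mathcal E_t=\bigcap_j\ker(S_j-t_j).
\]
If $t\in K$, then $u(t)\in\mathcal E_t$, and $A_0(t)=g(t)$ on $\mathcal E_t$ by \eqref{divide}. If $t\notin K$, then the functions $\ph_j(s)=(s_j-t_j)/|s-t|^2$ are admissible and $\sum_jT_{\ph_j}(S_j-t_j)=I$. So $\mathcal E_t=0$.

\emph{The continuum.} Let $X$ be multiplication by $\xi$ on $L^2(\R;H_0^n)$. Let $\rho(\xi)$ be the positive multiple of $(1+\xi^2)^{-1/2}$ with $L^2$ norm $M-M_0$. Define $V(t):H_0\to L^2(\R;H_0^n)$ by
\[
(V(t)h)(\xi)=\rho(\xi)\big((S_j-t_j)h\big)_{j=1}^n,
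\]
and put
\[
A(t)=\begin{pmatrix}A_0(t)&V(t)^*\\ V(t)&X\end{pmatrix}.
\]
This is a pencil with $\|B_j\|\le M$. For $t\in K$, the vector $(u(t),0)$ is an eigenvector with eigenvalue $g(t)$.

Conversely, let $(h,v)$ be an eigenvector of $A(t)$ with eigenvalue $\la$. The second row gives $(\xi-\la)v(\xi)=-(V(t)h)(\xi)$. As $\rho(\xi)/(\xi-\la)$ is not in $L^2$, we get $h\in\mathcal E_t$ and $v=0$. Thus $h\neq0$ and $t\in K$. The first row now gives $\la=g(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The empty set is realized in Parts (1)(b) and (3) by taking scalar coefficients and an $A$ with no eigenvalues.

\smallskip
\emph{Part (3).} Given the graphs, take the direct sum of the pencils supplied by Lemma \ref{realization}.

Conversely, let $E$ be the point spectrum of a pencil, and choose a unit eigenvector $u(x)$ for each $x=(s,\la)\in E$. Self-adjointness gives
\[
(\la-\la')\ip{u(x)}{u(x')}=\sum_j(s_j-s_j')\ip{B_ju(x)}{u(x')}.
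\]
By Lemma \ref{splitting} with $\eps=1$, countably many closed graphs of seminorm at most $1+\max_j\|B_j\|$ cover $E$. For a fixed vector $e$, the squared norm of its projection onto $\ker(A(t)-\la)$ is
\[
\inf_{y>0}\,y\im\ip{(A(t)-\la-iy)^{-1}e}{e},
\]
which is upper semicontinuous in $(t,\la)$. Letting $e$ run through an orthonormal basis, we see that $E$ is a countable union of compact sets. Intersecting these with the graphs finishes the proof.

\smallskip
\emph{Part (1), (c)$\Rightarrow$(b).} Consider a single sheet, with data $K,c,h$. By Lemma \ref{realization}, the graph of $h$ is the point spectrum of a pencil $A+\sum_js_jB_j$ with $\|B_j\|<\min_kc_k$. (For $n=0$ use a $1\times1$ matrix.) The sheet is then the set of $x$ for which
\[
-A-\sum_{j\le n}x_j(c_j+B_j)-x_{n+1}I
\]
has a kernel. The operators $c_j+B_j$ and $I$ are positive, with sum $P\ge I$. Multiplying on both sides by $P^{-1/2}$ makes their sum equal to $I$. For a countable union of sheets, take the direct sum.

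\smallskip
\emph{Part (1), (b)$\Rightarrow$(a).} For $z\in\Pi^d$, the operator $L(z)=A-\sum_jz_jP_j$ is invertible, with $\|L(z)^{-1}\|\le1/\min_j\im z_j$. For an orthonormal basis $(e_k)$, define
\[
F(z)=\sum_k2^{-k}\ip{L(z)^{-1}e_k}{e_k}.
\]
The resolvent identity gives \eqref{model} for $F$, with $u_j(z)=\bigoplus_k2^{-k/2}P_j^{1/2}L(z)^{-1}e_k$. Also $\im F>0$. Since $L(x+iy\one)=L(x)-iy$, we have $m_F(x)=\sum_k2^{-k}\|Q_xe_k\|^2$, where $Q_x$ is the projection onto $\ker L(x)$. Hence $P(F)=E$, and $f=-1/F$ satisfies (a) by Lemma \ref{poles}.

\smallskip
\emph{Part (1), (a)$\Rightarrow$(c).} Let $F=-1/f$ and write $u=\bigoplus_ju_j$. For $z=x+iy\one$, equation \eqref{model} gives $y\|u(z)\|^2=\im f(z)$. So for $x\in Z(f)$ we may choose a weak limit $u(x)$ of $u(x+iy\one)$ along a sequence $y\downarrow0$. Passing to the limit in \eqref{model}, first in $w$ and then in $z$, gives
\begin{align}
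f(z)&=\sum_j(z_j-x_j)\ip{u_j(z)}{u_j(x)},&&z\in\Pi^d,\ x\in Z(f),\label{half}\\
0&=\sum_j(x_j-x_j')\ip{u_j(x)}{u_j(x')},&&x,x'\in Z(f).\label{full}
\end{align}
By \eqref{half}, the set $J(x)=\{j:u_j(x)\neq0\}$ is nonempty.

Fix a nonempty $J\subseteq\{1,\dots,d\}$, and write $x_J$ for the projection of $x$ to $\R^J$. Let
\[
E_{J,N}=\{v\in\R^J: m_F(\tilde x)\ge1/N\text{ for all $\tilde x$ with }\tilde x_J=v\}.
\]
This set is closed, and the cylinder over it lies in $Z(f)$. Suppose that $x\in Z(f)$, $J(x)=J$ and $\tilde x_J=x_J$. For $z=\tilde x+iy\one$, equation \eqref{half} gives
\[
|f(z)|^2\le y^2\|u(z)\|^2\|u(x)\|^2=y\im f(z)\,\|u(x)\|^2.
\]
That is, $y\im F(z)\ge\|u(x)\|^{-2}$. So $x_J\in E_{J,N}$ for some $N$.

After a permutation, $J=\{1,\dots,n+1\}$. For each point of $\{x_J:x\in Z(f),\ J(x)=J\}$, choose one $x$ that gives rise to it. Then \eqref{full} becomes \eqref{gram}, with $s=(x_1,\dots,x_n)$, $\la=-x_{n+1}$ and
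\[
c_j(x)=\|u_j(x)\|^2/\|u_{n+1}(x)\|^2>0.
\]
Apply Lemma \ref{splitting} with $\eps=\min_jc_j$. (If $n=0$, it says that the set is countable.) Intersect the resulting graphs, in the coordinates $x_J$, with the compact sets $E_{J,N}\cap[-N,N]^J$. The cylinders over these intersections are sheets contained in $Z(f)$. As $J$ varies, they cover $Z(f)$.

\smallskip
\emph{Part (2).} By Agler's theorem and Part (1), the Julia level sets in $\R^2$ are the countable unions of sheets. Sheets with $n=0$ are horizontal or vertical lines. When $d=2$, we may always take $x_2$ as the dependent variable in the last argument. The remaining sheets are then graphs $x_2=-cx_1-h(x_1)$ with $\|h\|_{\OL}<c$, and these are of the stated kind.

Conversely, let $g$ be operator Lipschitz on a compact set, with all difference quotients at least $c_0>0$. By Lemma \ref{closure}, we may take a multiplier $D$ for $g$ which is Hermitian and has a separable factorization. Apply Lemma \ref{splitting} with $D_0=1$, $D_1=D$ and $\eps=c_0/2$. It splits the domain into countably many compact sets on which $g=cs+h$ with $\|h\|_{\OL}<c_0/2$. If such a set has at least two points, then $c>c_0/2$, and the graph of $-g$ over it is a sheet. A single point is also a sheet.
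\end{proof}

\section{Interpretation through Nevanlinna measures}\label{mass}

\subsection{Mass on hypersurfaces}
We first relate $\mu_F$ to $P(F)$ by the familiar device of slicing. Let $\mathcal H^{d-1}$ denote Hausdorff measure.

\begin{lemma}\label{slice}
Let $F$ be a Pick function and let $S\subset\R^d$ be a Borel set of $\sigma$-finite $\mathcal H^{d-1}$ measure.
\begin{enumerate}
\item If $\mu_F(S)>0$, then $\mathcal H^{d-1}(S\cap P(F))>0$.
\item The converse holds if no two points of $S$ differ by a vector all of whose entries are positive.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=p+t\one$ with $p\in\R^{d-1}\times\{0\}$. Let $\mu_p$ be the Nevanlinna measure of $\zeta\mapsto F(p+\zeta\one)$, placed on the line $p+\R\one$. For $\psi\in C_c(\R^d)$ and $0<y\le1$, the one variable representation gives
\[
\int|\psi(p+t\one)|\im F(p+(t+iy)\one)\dd t\le C_\psi\im F(p+i(1+y)\one).
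\]
The right side is locally bounded in $p$, uniformly in $y$. By dominated convergence, $\mu_F$ exists and equals $\int\mu_p\dd p$. By Eilenberg's inequality, almost every line $p+\R\one$ meets $S$ in a countable set. Hence
\[
\mu_F(S)=\int\sum_{x\in S\cap(p+\R\one)}m_F(x)\dd p.
\]
This is positive exactly when the projection of $S\cap P(F)$ along $\one$ has positive measure. The projection is Lipschitz, which gives (1). Under the hypothesis of (2), we have $|t-t'|\le\max_j|p_j-p_j'|$ for any two points of $S$. So the projection is bi-Lipschitz on $S$.
\end{proof}

\subsection{Operator Lipschitz functions almost everywhere}
We use Peller's trace class criterion \cite{peller80,peller03} in the following form. For a bounded function $g$ on $\R$, the operator on $L^2(\R)$ with kernel
\[
\Delta_g(s,t)=\frac{g(s)-g(t)}{s-t}
\]
is trace class if and only if $[g]<\infty$, and its trace norm is comparable to $[g]$.

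\begin{lemma}\label{besov}\leavevmode
\begin{enumerate}
\item Every operator Lipschitz function on a compact set $K\subset\R$ is the restriction of a function in $\mathcal B$.
\item If $g\in\mathcal B$, then $\R$ is, up to a null set, a countable union of compact sets on which $g$ is operator Lipschitz.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Adjoin to $K$ one point on each side, and let $g$ vanish there. This adds two bounded rows and columns to the multiplier, so $g$ remains operator Lipschitz. Write $g(s)-g(t)=(s-t)\ip{a(s)}{b(t)}$ with $\|a\|^2,\|b\|^2\le M$. Let $I_0$ be the convex hull of $K$. Take a finite set $K'\subseteq K$ containing the endpoints of $I_0$. Let $\tilde g$ interpolate $g|_{K'}$ linearly on $I_0$ and vanish outside $I_0$. It is $M$-Lipschitz.

We claim that $\Delta_{\tilde g}$ has trace norm at most $CM|I_0|$. Granting this, let $K'$ increase to a dense subset of $K$. A subsequence of the functions $\tilde g$ converges uniformly to an extension of $g$. By Peller's criterion and Fatou's lemma, this extension lies in $\mathcal B$.

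For an interval $I=(l,r)$, let $w_I(x)=(x-l)(r-x)/|I|$ on $I$ and $w_I=0$ elsewhere. Let $R_I$ be the operator with kernel $w_I(x)1_{I^c}(y)/(x-y)$. Its trace norm is $C|I|$, with $C<\infty$. To see this, scale to $I=(0,1)$ and, by symmetry, consider only $y<0$. There $x/(x-y)=\int_0^\infty xe^{-\tau x}e^{\tau y}\dd\tau$ is an integral of rank one kernels, whose norms are $O(\min(\tau^{-1/2},\tau^{-2}))$.

Since $|\tilde g|\le2Mw_{I_0}$, the part of $\Delta_{\tilde g}$ outside $I_0\times I_0$ is a bounded function times $R_{I_0}$, together with its transpose. Its trace norm is at most $CM|I_0|$.

Now let $\tilde a$ and $\tilde b$ interpolate $a|_{K'}$ and $b|_{K'}$ linearly. On each gap $I=(l,r)$ of $K'$, put $\alpha(x)=w_I(x)(a(r)-a(l))$ and $\beta(x)=w_I(x)(b(r)-b(l))$. Given $x,y\in I_0$, let $X,Y$ be independent random endpoints of their gaps, with means $x$ and $y$. Then $\alpha(x)$ is the mean of $(X-x)a(X)$, and similarly for $\beta$. Taking means in $g(X)-g(Y)=(X-Y)\ip{a(X)}{b(Y)}$ gives
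\[
\Delta_{\tilde g}(x,y)=\ip{\tilde a(x)}{\tilde b(y)}+\frac{\ip{\alpha(x)}{\tilde b(y)}-\ip{\tilde a(x)}{\beta(y)}}{x-y}.
\]
The first term has trace norm at most $M|I_0|$. On a diagonal block $I\times I$, the kernel $\Delta_{\tilde g}$ is constant, so there the second term has trace norm at most $2M|I|$. Off the diagonal blocks, the second term is a sum, over the gaps, of the operators $R_I$ and their transposes, each multiplied by a function of one variable bounded by $2M$. Summing over the gaps proves the claim.

\smallskip
(2): Since $\Delta_g$ is trace class, there are $a,b\in L^2(\R;\ell^2)$ with $g(s)-g(t)=(s-t)\ip{a(s)}{b(t)}$ for almost every $(s,t)$. Averaging over small squares shows that this holds whenever $s$ and $t$ are Lebesgue points of both $a$ and $b$. So $g$ is operator Lipschitz on the set of such points in $[-N,N]$ where $\|a\|,\|b\|\le N$. By Lemma \ref{closure}, it is operator Lipschitz on the closure of that set.
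\end{proof}

\begin{proof}[Proof of Theorem \ref{measurethm}, Part (1)]
Suppose that $\mu_F(S)>0$. By Lemmas \ref{slice} and \ref{poles}, $S$ meets one of the lines or graphs in Part (2) of Theorem \ref{mainthm} in positive length. In the case of a graph $x_2=-g(x_1)$ over $K$, extend $g$ to a function in $\mathcal B$ by Lemma \ref{besov}. The extension has positive derivative almost everywhere on $K$, as required.

Conversely, let $g\in\mathcal B$. The closed sets
\[
\{s:\Delta_g(s,t)\ge1/N\text{ whenever }0<|s-t|<1/N\}
\]
cover $\{g'>0\}$. Intersect them with intervals shorter than $1/N$ and with the sets from Lemma \ref{besov}(2). This shows that $\{(s,-g(s)):g'(s)>0\}$ is covered, up to length zero, by countably many graphs of the kind in Part (2) of Theorem \ref{mainthm}. So $S$ meets one such graph, or one horizontal or vertical line, in positive length. That graph or line equals $P(F)$ for some $F$, and $\mu_F(S)>0$ by Lemma \ref{slice}(2).
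\end{proof}

\section{Two integral tests for the whole Pick class}\label{tests}

\subsection{Sufficiency}
Functions in the Besov space $B^1_{\infty,1}(\R^n)$ are operator Lipschitz, by results of Peller and of Nazarov and Peller \cite{ap,np}. We need a pointwise form of the estimate behind this. For a smooth $\ph$ on $\R^n$ and $r>0$, put
\[
\ph^\sharp_r(s)=\max_{|\alpha|\le n+1}r^{|\alpha|-1}\sup_{|v|\le2r}|\partial^\alpha\ph(s+v)|.
\]

\begin{lemma}\label{pointwise}
For every $\theta>0$, there are maps $a_j,b_j$ from $\R^n$ to a Hilbert space such that $\ph(s)-\ph(t)=\sum_j(s_j-t_j)\ip{a_j(s)}{b_j(t)}$ and
\[
\|a_j(s)\|^2+\|b_j(s)\|^2\le C_n\big(\theta+\ph_r^\sharp(s)^2/\theta\big).
\]
\end{lemma}
\begin{proof}
By scaling, assume $r=1$. Let $\chi$ be smooth, equal to $1$ for $|v|\le1$ and to $0$ for $|v|\ge2$. Put
\[
G_j(s,v)=\chi(v)\int_0^1\partial_j\ph(s-\tau v)\dd\tau,\qquad\psi_j(v)=(1-\chi(v))\frac{v_j}{|v|^2}.
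\]
Then \eqref{oldef} holds for $\ph$ with
\[
D_j(s,t)=G_j(s,s-t)+\ph(s)\psi_j(s-t)-\psi_j(s-t)\ph(t).
\]
If $w(v)=\int e^{i\xi\cdot v}\hat w(\xi)\dd\xi$, and $\rho$ is an integrable weight which is positive wherever $\hat w\ne0$, then
\[
w(s-t)=\ip{e^{i\xi\cdot s}\hat w/\sqrt\rho}{e^{i\xi\cdot t}\sqrt\rho}_{L^2(\mathrm d\xi)}.
\]
For $w=G_j(s,\cdot)$, take $\rho=(1+|\xi|^2)^{-n}$. The first vector then has norm comparable to $\|w\|_{W^{n,2}}\le C\ph_1^\sharp(s)$. For $w=\psi_j$, take $\rho=|\hat\psi_j|$. This is integrable, because $\psi_j(v)=\sum_{m\ge0}2^{-m}\eta(2^{-m}v)$ with $\eta\in C_c^\infty$.

So each of the three terms in $D_j$ is an inner product of a vector of norm at most $C$ with a vector of norm at most $C\ph_1^\sharp$, evaluated at the point on which that vector depends. Multiply the former by $\sqrt\theta$, divide the latter by $\sqrt\theta$, and take direct sums.
\end{proof}

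\begin{proof}[Proof of sufficiency in Theorem \ref{measurethm}, Parts (2) and (3)]
Let $\Gamma$ be the $\omega$-surface given by $g$, and let $n=d-1$. We show that $\Gamma$ is a countable union of sheets under \eqref{dini}, and that it is so up to a null set under \eqref{halfdini}. The assertions then follow from Theorem \ref{mainthm} and Lemma \ref{slice}(2).

It is enough to work over a closed ball $U$. Multiplying by a cutoff equal to $1$ near $U$, we may assume that $g$ has compact support. Let $g=\sum_{k\ge0}\ph_k$ be a smooth Littlewood-Paley decomposition. Write $\ph_k^\sharp$ for $(\ph_k)^\sharp_r$ with $r=2^{-k}$. Since $\ph_k$ is reproduced by convolution with a Schwartz function dilated to scale $2^{-k}$, we have, for $k\ge1$,
\[
\|\ph_k^\sharp\|_p\le C2^k\|\ph_k\|_p\le C\|\nabla\ph_k\|_p.
\]
Under \eqref{dini}, take $p=\infty$. Then $\|\nabla\ph_k\|_\infty\le C\omega(2^{-k})$, which is summable. Under \eqref{halfdini}, take $p=2$. Plancherel's theorem gives $\sum_{k\ge m}\|\nabla\ph_k\|_2^2\le C\omega(2^{-m})^2$, and so
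\[
\sum_{2^l\le k<2^{l+1}}\|\nabla\ph_k\|_2\le C2^{l/2}\omega(2^{-2^l}).
\]
By Cauchy condensation, \eqref{halfdini} is equivalent to the summability of the right side. In either case, $\theta_k=2^{-k}+\|\ph_k^\sharp\|_p$ is summable. Put
\[
W_N(s)=\sum_{k>N}\big(\theta_k+\ph_k^\sharp(s)^2/\theta_k\big),\qquad g_N=\sum_{k\le N}\ph_k.
\]
If $p=\infty$, then $W_0$ is finite everywhere. If $p=2$, then $W_0$ is integrable on $U$, and so is finite almost everywhere.

Taking direct sums in Lemma \ref{pointwise}, we find that $g-g_N$ has seminorm at most $C/m$ on $\{W_N\le1/m\}$. Let $E_{N,m}$ be the set of $s\in U$ with $W_N(s)\le1/m$ and $\min_j\partial_jg_N(s)\ge2C/m$. Since $\nabla g_N\to\nabla g$, these sets cover $U\cap\{W_0<\infty\}$.

Let $s^0\in E_{N,m}$ and $c=\nabla g_N(s^0)$. Apply Lemma \ref{pointwise}, with $\theta=r$, to the difference between $g_N$ and its affine approximation at $s^0$. It shows that $g_N-c\cdot s$ has seminorm $O(r)$ on the ball of radius $r$ about $s^0$. So for small $r$, the part of $\Gamma$ over the closure of $E_{N,m}\cap B(s^0,r)$ is a sheet. Countably many such balls cover $E_{N,m}$.
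\end{proof}

\subsection{Necessity}
The counterexamples come from two functions of one variable. Write $C^{1,\omega}$ for the real functions on $\R$ whose derivative is bounded and has modulus of continuity $O(\omega)$.

\begin{lemma}\label{badall}
If \eqref{dini} fails, there is an $h\in C^{1,\omega}$ such that $\R$ is not a countable union of closed sets on which $h$ is operator Lipschitz.
\end{lemma}
\begin{proof}
Put $\omega_k=\omega(10^{-k})$, so that $\sum\omega_k=\infty$. On the Cantor set of points $s=\sum_{k\ge1}\epsilon_k10^{-k}$, with $\epsilon_k\in\{0,1\}$, define
\[
h(s)=\sum_k\epsilon_k(-1)^k\omega_k10^{-k}.
\]
If $s$ and $t$ first differ in the $k$th digit, then $|s-t|\ge\frac89\cdot10^{-k}$ and
\begin{equation}\label{slopes}
|\Delta_h(s,t)-(-1)^k\omega_k|\le\omega_k/4.
\end{equation}
In particular, $|h(s)-h(t)|\le C|s-t|\,\omega(|s-t|)$. By Whitney's extension theorem, $h$ extends to a function in $C^{1,\omega}$.

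Suppose that the conclusion fails. By Baire's theorem, $h$ is then operator Lipschitz on the part of the Cantor set with some prescribed first $k_0$ digits. Let $D$ be a Hermitian multiplier for $h$ there, of norm $M$. Fix $m>k_0$, and let $\nu$ be the uniform probability measure on the points of this part whose digits vanish beyond the $m$th. The operator with kernel $D$ on $L^2(\nu)$ is a product of two Hilbert-Schmidt operators, and has trace norm at most $M$.

Let $k_0<k\le m$, and let $Q$ be a set of such points determined by their first $k-1$ digits. The $k$th digit divides $Q$ into two halves. Let $e_Q$ be the corresponding normalized Haar function. Then
\[
\ip{De_Q}{e_Q}=\tfrac12\nu(Q)(\sigma_Q-\tau_Q),
\]
where $\sigma_Q$ is the mean of $D$ over pairs in the same half and $\tau_Q$ is its mean over pairs in different halves. By \eqref{slopes}, $(-1)^k\tau_Q\ge3\omega_k/4$. A pair in the same half first differs in digit $k+j$ with probability $2^{-j}$, and coincides with probability $2^{k-m}$. Hence
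\[
(-1)^k\sigma_Q\le\sum_{j=1}^{m-k}(-2)^{-j}\omega_{k+j}+\frac{\omega_k}4+2^{k-m}M\le\frac{\omega_k}4+2^{k-m}M.
\]
The $e_Q$ are orthonormal, so
\[
M\ge\sum_Q|\ip{De_Q}{e_Q}|\ge\frac14\sum_{k_0<k\le m}\omega_k-M.
\]
This is false for large $m$.
\end{proof}

The second example uses Riesz products with imaginary coefficients, a device of Salem and Zygmund \cite{zygmund}.

\begin{lemma}\label{badae}
If \eqref{halfdini} fails, there is an $h\in C^{1,\omega}$ which is not operator Lipschitz on any compact set of positive measure.
\end{lemma}
\begin{proof}
Let $\psi$ be a real even Schwartz function such that $\hat\psi=1$ for $6/7\le|\xi|\le8/7$ and $\hat\psi$ is supported in $1/2\le|\xi|\le2$. Put $\psi_k(x)=8^k\psi(8^kx)$. We first show that if a Lipschitz function $h$ is operator Lipschitz on a compact set $K$, then
\begin{equation}\label{lp}
\sum_{k\ge1}|\psi_k*h'|<\infty\quad\text{almost everywhere on }K.
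\end{equation}
By Lemma \ref{besov}, $h=h_1+v$, where $h_1\in\mathcal B$ and $|v(y)|\le C\dist(y,K)$. The Littlewood-Paley description of $B^1_{1,1}$ gives $\sum_k\|\psi_k*h_1'\|_1<\infty$. Also $\sum_k|\psi_k'(y)|\le C\min(|y|^{-2},|y|^{-3})$. So, as in Marcinkiewicz's theorem,
\[
\int_K\sum_k|\psi_k*v'|\le C\int_\R\dist(y,K)\int_K\min(|x-y|^{-2},|x-y|^{-3})\dd x\dd y<\infty.
\]
Indeed, the integrand in $y$ is bounded and is $O(y^{-2})$ at infinity. This proves \eqref{lp}.

For $l\ge0$, put $t_l=8^{-2^l}$ and $a_l=\omega(t_{l+2})-\omega(t_{l+3})$. Then $\sum_{l\ge m}a_l=\omega(t_{m+2})$. Since \eqref{halfdini} fails, $\sum_m2^{m/2}\omega(t_{m+2})=\infty$, and therefore $\sum_l2^{l/2}a_l=\infty$. Define
\[
R_l(x)=\prod_{2^l\le k<2^{l+1}}\big(1+i2^{-l/2}\cos8^kx\big),\qquad G=\sum_la_lR_l.
\]
All partial products of $R_l$ have modulus between $1$ and $\sqrt e$. The degree of $R_l$ is at most $1/t_{l+1}$, so $|R_l'|\le\sqrt e/t_{l+1}$ by Bernstein's inequality.

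We check that $G$ has modulus of continuity $O(\omega)$. Let $t_{m+1}\le t\le t_m$. The terms with $l\ge m-1$ contribute at most $2\sqrt e\,\omega(t_{m+1})\le2\sqrt e\,\omega(t)$ to $|G(x+t)-G(x)|$. For $l\le m-2$, concavity gives $a_l\le\omega(t_{l+2})\le\omega(t)t_{l+2}/t$. So the $l$th term contributes at most $\sqrt e\,\omega(t)t_{l+2}/t_{l+1}=\sqrt e\,\omega(t)t_{l+1}$, which is summable in $l$.

For $2^l\le k<2^{l+1}$, the function $\psi_k*G$ is $ia_l2^{-l/2}\cos8^kx$ times the product of the earlier factors of $R_l$. Thus
\[
\sum_k|\psi_k*G(x)|\ge\sum_la_l2^{-l/2}\sum_{2^l\le k<2^{l+1}}|\cos8^kx|.
\]
The coefficients on the right have infinite sum. By the Denjoy-Lusin theorem \cite{zygmund}, the series diverges almost everywhere. At a point of divergence, there is at most one $\vartheta\in[0,\pi)$ for which $\sum_k|\re(e^{i\vartheta}\psi_k*G(x))|$ converges. By Fubini's theorem, for some $\vartheta$ this series diverges for almost every $x$. Let $h$ be a primitive of $\re(e^{i\vartheta}G)$, and apply \eqref{lp}.
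\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{measurethm}, Parts (2) and (3)]
Take $h$ from Lemma \ref{badall} or Lemma \ref{badae}, respectively, and let $L>\sup|h'|$. Let $\Gamma$ be the $\omega$-surface
\[
x_d=-Lx_1-h(x_1)-x_2-\dots-x_{d-1}.
\]
Let $F$ be any Pick function on $\Pi^d$. For $p=(p_2,\dots,p_{d-1})\in\R^{d-2}$,
\[
F_p(z,w)=F(z,z+p_2,\dots,z+p_{d-1},w)
\]
is a Pick function of two variables, and $m_{F_p}(s,t)=m_F(s,s+p_2,\dots,s+p_{d-1},t)$. Let $E_p$ be the set of $s$ such that the point of $\Gamma$ over $(s,s+p_2,\dots,s+p_{d-1})$ lies in $P(F)$. Then
\[
E_p=\Big\{s:\Big(s,-(L+d-2)s-h(s)-\sum_jp_j\Big)\in P(F_p)\Big\}.
\]
By Part (2) of Theorem \ref{mainthm}, $E_p$ is a countable union of compact sets on which $h$ is operator Lipschitz.

For the function of Lemma \ref{badall}, it follows that $E_p\ne\R$. So $\Gamma\not\subseteq P(F)$. For the function of Lemma \ref{badae}, every $E_p$ is null. Then $\mathcal H^{d-1}(\Gamma\cap P(F))=0$ by Fubini's theorem, and $\mu_F(\Gamma)=0$ by Lemma \ref{slice}.
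\end{proof}

\section{Commentary}\label{commentary}

Several questions remain open.

\subsection{Beyond the Loewner class}
For $d\ge3$, not every Pick function has a model \eqref{model}. Our proof that $Z(f)$ is a countable union of sheets depends on the model. Without it, we only control the two-dimensional slices, which is enough for Theorem \ref{measurethm}. Is $Z(f)$ a countable union of sheets for every Pick function? We do not know this even up to $\mathcal H^{d-1}$-null sets.

\subsection{Hypersurfaces in higher dimensions}
Part (1) of Theorem \ref{measurethm} gives a real variable criterion for each individual curve in the plane. For $d\ge3$, we have sharp tests only for the classes of $\omega$-surfaces. A criterion for an individual Lipschitz hypersurface would require a substitute for Lemma \ref{besov}.

\subsection{Smaller perturbations and higher order regularity}
Lemma \ref{realization} imposes no compactness on the $B_j$. Which point spectra occur when the $B_j$ lie in a given Schatten class, or when $A(t)$ is a Schr\"odinger operator? One can also ask which sets replace sheets when the Julia condition is strengthened to the $\gamma$-regularity of \cite{pst} along each line $x+\C\one$. The case treated here corresponds to $\gamma(t)=t^2$.

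\end{document}
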